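# Energy balance and global solvability for an undamped hyperbolic-parabolic damage system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study gradient damage coupled to elastic waves, without viscosity in the force balance, on Lipschitz domains with mixed boundary conditions. Weak solutions are shown to exist in every dimension $n$ and for every exponent $1<p<\infty$ of the $p$-Laplacian. Every weak solution satisfies the energy-dissipation balance if $n=1$. For $p=2$ and strictly increasing stiffness ($h'>0$), the same holds in every dimension until the zone of maximal damage acquires positive volume. For the planar Ambrosio–Tortorelli model with regular data of arbitrary size, we obtain a unique global regular solution, which satisfies the balance at all times.

*Keywords:* hyperbolic-parabolic systems, doubly nonlinear inclusions, damage, phase-field fracture, energy equality, uniqueness.

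## 1 Introduction

In the damage theory of Frémond and Nedjar [FN96], a body $\Omega\subset\mathbb R^n$ is described by its displacement $u$ and a phase field $z$, which decreases from $1$ (sound material) towards $0$ (maximal damage). With inertia and without viscosity, these fields solve
$$
\begin{aligned}
&u_{tt}-\operatorname{div}W_{,e}(\varepsilon(u),z)=\ell,\\
&z_t-\Delta_pz+W_{,z}(\varepsilon(u),z)+f'(z)+\xi+\varphi=0,\\
&\xi\in\partial I_{[0,\infty)}(z),\qquad \varphi\in\partial I_{(-\infty,0]}(z_t),
\end{aligned}\tag{1}
$$
where $\varepsilon(u)$ is the linearized strain and $W(e,z)=\frac12h(z)\mathbf Ce:e$. We prescribe $u=b$ on $\Gamma_D$, zero traction on the rest of $\partial\Omega$, the natural boundary condition for $z$, and $(u,u_t,z)(0)=(u_0,u_1,z_0)$.

Heinemann and Kraus [HK15] proved that (1) has a weak solution if $n\le3$ and $p>n$. Their notion consists of the force balance, a one-sided inequality for $z$, and an energy-dissipation *inequality*. They considered the corresponding *balance* to be out of reach. The balance matters because it excludes a loss of energy to waves of unbounded frequency and encodes the condition $\varphi z_t=0$.

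We improve their theorem in three ways.

1. Weak solutions exist for all $n\ge1$ and $1<p<\infty$, with an explicit subgradient $\xi$ (Theorem 3.2).
2. *Every* weak solution satisfies the balance if $n=1$. For $p=2$ and $h'>0$ this holds in every dimension as long as $\{z=0\}$ has measure zero. It holds for all times if the obstacle $z\geq0$ is replaced by a saturation of the stiffness, which may be arbitrarily sharp (Theorem 3.3 and Corollary 3.4).
3. For $n=p=2$, $h(z)=\eta+z^2$ and regular data, there is a unique global regular solution. It satisfies the balance, whether or not maximal damage occurs (Theorem 3.5).

We do not obtain the balance in full generality. The case $n\ge2$, $p\neq2$ remains open. So does the case $n\geq 2$, $p=2$ after maximal damage, outside Theorem 3.5.

The main difficulties and their solutions are as follows.

- The velocity is not an admissible test function. Testing with increments leaves a flux term that couples the strains at two different times. For $p=2$ we bound it by the damage inequality at *both* times, and the gradient terms then telescope exactly.
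- If $h$ is nonlinear, this bound is sharp only where $z$ has small increments, and $z$ need not be continuous. We use Mazur's lemma to show that the large increments lie in a set of small capacity, and that such sets carry little flux.
- In the plane we differentiate the system in time. The resulting energy is not coercive, because the material softens. We show that multiplying the second-order norm $K$ by a fixed factor costs at least $c/\log K$ of dissipated energy. These costs are not summable, so $K$ stays bounded.

The closest earlier results are the following.

- Larsen, Ortner and Süli [LOS10] proved the balance for dynamic phase-field fracture with Kelvin–Voigt damping.
- Caponi [Cap20] removed the damping for $p=2$ and convex $h$. He obtained the balance when the dissipation $\|z_t\|_{L^2}^2$ is replaced by $\|z_t\|^2_{H^k}$ with $k>n/2$. For $k=0$, the case considered here, he obtained existence with an inequality. A treatment of $p=2$ is also indicated, but not carried out, in [HK15].
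- For viscoelastic materials, weak solutions are studied in [RR14, Rou19]. Lasarzik, Rocca and Rossi [LRR24] treat $p=2$ with viscosity and prove local existence of strong solutions and weak-strong uniqueness.
- We borrow the staggered scheme from [LOS10, Cap20], its difference quotients from [Rou19], and the two-time test of the force balance from [Cap20]. Lower energy estimates from forward increments are standard for rate-independent systems [MR15]. Time-differentiated damage laws are used in the quasistatic case in [KRZ13]. Our logarithmic estimates follow the ideas of Brezis–Gallouët [BG80] and Yudovich [Yud63].

**Structure of the paper.** Section 2 collects auxiliary results. The theorems are stated in Subsection 3.1 and proved in Subsections 3.2–3.5.

## 2 Notation and preliminaries

Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain and let $\Gamma_D\subset\partial\Omega$ be relatively open. Put $\Omega_T=\Omega\times(0,T)$ and $V=\{U\in H^1(\Omega;\mathbb R^n):U=0\text{ on }\Gamma_D\}$. The tensor $\mathbf C$ is constant, symmetric and positive definite on symmetric matrices. For such matrices we write $e\cdot e'=\mathbf Ce:e'$ and $|e|^2=e\cdot e$.

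We set $A(y)=|y|^{p-2}y$, $\|\cdot\|_k=\|\cdot\|_{L^k(\Omega)}$ and $\|\cdot\|=\|\cdot\|_2$. Unmarked integrals $\int$ and $\iint$ are over $\Omega$ and $\Omega_T$. Derivatives of a Sobolev function vanish a.e. on its level sets; we use this without comment.

**Lemma 2.1.** *Let $z\in W^{1,p}(\Omega)$ with $z\ge z_*\in\mathbb R$, and let $g\in L^1(\Omega)$. Assume that $\int A(\nabla z)\cdot\nabla\zeta+g\zeta\le0$ whenever $0\le\zeta\in W^{1,p}\cap L^\infty$ is bounded by a multiple of $z-z_*$. Let $\theta:\mathbb R\to[0,1]$ be Lipschitz and nondecreasing with $\theta(z_*)=0$. Then, for all $0\le\zeta\in W^{1,p}\cap L^\infty$,*
$$\int\theta(z)\big(A(\nabla z)\cdot\nabla\zeta+g\zeta\big)\le0,\qquad \int A(\nabla z)\cdot\nabla\zeta+\mathbf 1_{\{z>z_*\}}g\zeta\le0 .$$

*Proof.* Test with $\theta(z)\zeta$ and drop the term $\theta'(z)|\nabla z|^p\zeta\ge0$. Then let $\theta\uparrow\mathbf 1_{(z_*,\infty)}$. ∎

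**Lemma 2.2** (Friedrichs; see [DL89, Lemma II.1]). *On a circle, let $a$ be Lipschitz, $e\in L^2$, and let $\varrho_\epsilon$ be a standard mollifier. Then $\partial_x\big((ae)*\varrho_\epsilon-a\,(e*\varrho_\epsilon)\big)$ has $L^2$-norm at most $c\|a_x\|_\infty\|e\|$ and tends to $0$ in $L^2$.*

For the rest of this section let $n=2$, and let $\Gamma_D\ne\emptyset$ have finitely many components. We use the Trudinger and Gagliardo–Nirenberg inequalities
$$\|\zeta\|_k\le c\sqrt k\,\|\zeta\|_{H^1},\qquad \|\zeta\|_k\le c_k\|\zeta\|^{2/k}\|\zeta\|_{H^1}^{1-2/k}\qquad(2\le k<\infty).\tag{2}$$

This geometry is regular in Gröger's sense [HMRS09, Section 5]. Hence [HMW11, Theorem 1.1 and Proposition 1.2] provides $s\in(2,4]$ and $c$ with the following property. If $a$ is measurable with $\eta\le a\le1+\eta$, and $U\in V$ solves $\int a\,\varepsilon(U)\cdot\varepsilon(\zeta)=\langle G,\zeta\rangle$ for all $\zeta\in V$, then
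$$\|U\|_{W^{1,s}}\le c\,\|G\|_{(W^{1,s'}_{\Gamma_D})^*}.\tag{3}$$

**Lemma 2.3.** *Let $a$ be as above and $R\ge100$. Let $e=\varepsilon(U+\bar b)$ with $U\in V$ satisfy $\int a\,e\cdot\varepsilon(\zeta)=\int g\cdot\zeta$ for all $\zeta\in V$. If $\|e\|+\|\bar b\|_{W^{1,\infty}}+R^{-1/2}\|g\|\le c_1$, then, with $c$ independent of $R$ and $a$,*
$$\|e\|_s\le cR^{\frac12-\frac1s},\qquad \|\zeta^2e\|\le c\sqrt{\log R}\,\big(\|\zeta\|_{H^1}^2+\|\zeta e\|^2\big)\quad\text{for }\zeta\in H^1(\Omega).$$

*Proof.* Put $\rho=R^{-1/2}$ and extend $\zeta\in W^{1,s'}_{\Gamma_D}$ to the plane. Take a partition of unity $(\phi_i)$ subordinate to discs $B_i$ of radius $\rho$ with bounded overlap and $|\nabla\phi_i|\le c/\rho$. Let $\zeta_i=0$ if $B_i$ meets $\overline{\Gamma_D}$, and otherwise let $\zeta_i$ be the mean of $\zeta$ over $B_i$.

In the first case $2B_i$ contains a piece of $\Gamma_D$ of diameter at least $c\rho$. So in both cases the Sobolev–Poincaré inequality gives $\|\zeta-\zeta_i\|_{L^2(B_i)}\le c\rho^{2/s}\|\nabla\zeta\|_{L^{s'}(2B_i)}$. Since $s'<2$, the function $\zeta_\rho=\sum\zeta_i\phi_i\in V$ satisfies
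$$\|\zeta-\zeta_\rho\|+\rho\|\zeta_\rho\|_{H^1}\le c\rho^{2/s}\|\zeta\|_{W^{1,s'}}.$$
Therefore
$$\int g\cdot\zeta=\int g\cdot(\zeta-\zeta_\rho)+\int a\,e\cdot\varepsilon(\zeta_\rho)\le cR^{\frac12-\frac1s}\|\zeta\|_{W^{1,s'}},$$
and (3) gives the first claim.

For the second, put $\vartheta=1/\log R$ and $k=(2+2/\vartheta)s/(s-2)$. Hölder's inequality gives
$$\int\zeta^4|e|^2\le\|\zeta e\|^{2-2\vartheta}\|e\|_s^{2\vartheta}\|\zeta\|_k^{2+2\vartheta}.$$
Now apply (2), noting that $\|e\|_s^{\vartheta}$ and $k^\vartheta$ are bounded. ∎

## 3 Analysis of the system

### 3.1 Weak solutions and main results

The damage variable takes values in $I=[0,1]$, as in [HK15], or in $I=(-\infty,1]$. In the second case the obstacle is absent and $\xi=0$. We assume throughout:

- $h,f\in C^1(I)$ have bounded derivatives, $h\ge\eta>0$, $h'\ge0$ and $f\ge0$;
- $\ell\in L^2(0,T;L^2)$ and $b\in H^1(0,T;H^1)\cap H^2(0,T;L^2)$;
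- $u_0-b(0)\in V$, $u_1\in L^2$, and $z_0\in W^{1,p}$ with $0\le z_0\le1$.

We write $U=u-b$, $v=U_t$, $e=\varepsilon(u)$, $L=\ell-b_{tt}$ and $W_{,z}=\frac12h'(z)|e|^2\geq0$. We split the energy as
$$
\begin{aligned}
\mathcal M(t)&=\int\Big(\tfrac12|v|^2+W(e,z)\Big)(t)-\int_0^t\!\!\int\big(h(z)e\cdot\varepsilon(b_t)+L\cdot v\big),\\
\mathcal S(t)&=\int\Big(\tfrac1p|\nabla z|^p+f(z)\Big)(t)+\int_0^t\|z_t\|^2 .
\end{aligned}
$$

**Definition 3.1.** A *weak solution* is a triple $(u,z,\xi)$ with
$$U\in L^\infty(0,T;V)\cap W^{1,\infty}(0,T;L^2)\cap H^2(0,T;V^*),\quad z\in L^\infty(0,T;W^{1,p})\cap H^1(0,T;L^2),\quad\xi\in L^1(\Omega_T)$$
that attains the initial values and satisfies $z\in I$, $z_t\le0$, $\xi\le0$, and $\xi=0$ on $\{z>\inf I\}$. Moreover, for a.e. $t$,
$$\langle v_t,\zeta\rangle+\int h(z)e\cdot\varepsilon(\zeta)=\int L\cdot\zeta\qquad\text{for all }\zeta\in V,\tag{4}$$
$$\langle\varphi,\zeta\rangle:=-\int\Big(A(\nabla z)\cdot\nabla\zeta+(z_t+W_{,z}+f'(z)+\xi)\zeta\Big)\ge0\qquad\text{for all }0\le\zeta\in W^{1,p}\cap L^\infty,\tag{5}$$
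$$\mathcal M(t)+\mathcal S(t)\le\mathcal M(0)+\mathcal S(0).\tag{6}$$
The *balance* holds if (6) is an equality for a.e. $t$.

Expanding $|v|^2=|u_t-b_t|^2$ shows that (6) is the energy-dissipation inequality of [HK15]. So for $I=[0,1]$ and $p>n$ this is exactly their notion.

If $I=(-\infty,1]$, monotone convergence extends (5) to all $0\le\zeta\in W^{1,p}\cap L^2$. By Lemma 2.1, every weak solution satisfies
$$\int A(\nabla z)\cdot\nabla\zeta+\big(z_t+\mathbf 1_{\{z>\inf I\}}(W_{,z}+f'(z))\big)\zeta\le0\qquad\text{for all }0\le\zeta\in W^{1,p}\cap L^\infty.\tag{7}$$

**Theorem 3.2 (Existence).** *For every $n\ge1$ and $1<p<\infty$ there is a weak solution. If $I=[0,1]$, one can take $\xi=-\mathbf 1_{\{z=0\}}(W_{,z}+f'(z))_+$.*

Put $h[r,r']=\int_0^1h'(r'+\vartheta(r-r'))\,d\vartheta$, and define $f[r,r']$ likewise. For a closed interval $J\subset I$ we consider the following condition.

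**(H)** $h'>0$ on $J$, and $\Lambda(r,r')=h[r,r']/\sqrt{h'(r)h'(r')}$ is bounded on $J^2$ and tends to $1$ uniformly as $|r-r'|\to0$.

For compact $J$, this just says that $h'>0$ on $J$.

**Theorem 3.3 (Balance).** *Let $(u,z,\xi)$ be any weak solution. Assume one of the following:*

*(a) $n=1$ and $1<p<\infty$;*

*(b) $p=2$, $n\geq1$, $\xi\in L^2(\Omega_T)$, and $z$ takes values in an interval $J$ satisfying (H).*

*Then the balance holds. Moreover, $\varphi z_t=0$ in the sense that*
$$\lim_{\tau\downarrow0}\frac1\tau\int_0^T\psi(t)\,\big\langle\varphi(t),z(t)-z(t+\tau)\big\rangle\,dt=0\qquad\text{for all }0\le\psi\in C_c^\infty(0,T).\tag{8}$$

**Corollary 3.4.** *Let $p=2$ and $n\ge1$.*

*(i) Let $I=[0,1]$ and $h'>0$ on $[0,1]$. Then every weak solution satisfies the balance on $(0,T_0)$ whenever $\{z(T_0)=0\}$ has measure zero. If $h'>0$ only on $(0,1]$, this holds whenever $\operatorname{ess\,inf}z(T_0)>0$.*

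*(ii) Let $I=(-\infty,1]$ satisfy (H). Then weak solutions exist for all data, and all of them satisfy the balance on $(0,T)$.*

Both parts follow from the two theorems, because $\xi=0$ on the time intervals in question. Part (ii) covers $h(z)=\eta+(2-z)^{-\gamma}$ for $0<\gamma\le1$. It also covers every $h\in C^1([0,1])$ with $h,h'>0$, extended by
$$h(z)=h(0)+\frac{h'(0)\,z}{1-z/\delta}\qquad(z<0)$$
for any $0<\delta<h(0)/h'(0)$. The stiffness then never falls below $h(0)-\delta h'(0)$.

**Theorem 3.5 (Global regular solutions in the plane).** *Let $n=p=2$ and $I=[0,1]$, and let $\Gamma_D\neq\emptyset$ have finitely many components. Let $h(z)=\eta+z^2$ and $f'(z)=\kappa z-\kappa_0$ with $\kappa,\kappa_0\ge0$. Assume that*

- *$\ell\in W^{1,\infty}(0,T;L^2)$, $b\in W^{3,\infty}(0,T;W^{1,\infty})$ and $u_1-b_t(0)\in V$;*
- *$\zeta\mapsto\int h(z_0)\varepsilon(u_0)\cdot\varepsilon(\zeta)$ is $L^2$-continuous on $V$;*
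- *$z_0$ is stable, that is, $\int\nabla z_0\cdot\nabla\zeta+\big(z_0|\varepsilon(u_0)|^2+f'(z_0)\big)\zeta\le0$ for all $0\le\zeta\in H^1\cap L^\infty$.*

*Then there is exactly one pair $(u,z)$ that belongs to a weak solution and satisfies*
$$u\in W^{1,\infty}(0,T;H^1)\cap W^{2,\infty}(0,T;L^2),\qquad z\in W^{1,\infty}(0,T;H^1).\tag{9}$$
*The balance holds for every $t\in[0,T]$. With $\xi=0$ we have $\varphi(t)\in(H^1)^*$ and $\langle\varphi,z_t\rangle=0$ for a.e. $t$.*

The theorem includes both usual Ambrosio–Tortorelli potentials, $\kappa=0$ and $\kappa=\kappa_0$. There is no smallness assumption on the data, on $T$ or on $1/\eta$.

### 3.2 Existence of weak solutions

**Proof of Theorem 3.2.**

*Step 1: The scheme.* Let $\tau$ divide $T$, and put $z_*=\max\{\inf I,-1/\tau\}$. Let $b^m=b(m\tau)$ and $\dot b^m=(b^m-b^{m-1})/\tau$, and let $L^m$ be the mean of $L$ over $((m-1)\tau,m\tau)$. Start from $U^0=u_0-b(0)$, $v^0=u_1-b_t(0)$ and $z^0=z_0$. We abbreviate
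$$v^m=\frac{U^m-U^{m-1}}\tau,\quad \alpha^m=\frac{v^m-v^{m-1}}\tau,\quad q^m=\frac{z^{m-1}-z^m}\tau,\quad e^m=\varepsilon(U^m+b^m),\quad a^m=h(z^m).$$

By Korn's inequality and the Lax–Milgram lemma, there is $U^m\in V$ with
$$\int\alpha^m\cdot\zeta+a^{m-1}e^m\cdot\varepsilon(\zeta)=\int L^m\cdot\zeta\qquad(\zeta\in V).\tag{10}$$
Next, let $z^m$ minimize
$$\int\Big(\tfrac1p|\nabla y|^p+\frac{|y-z^{m-1}|^2}{2\tau}+\int_{z^{m-1}}^y\big(\tfrac12h[r,z^{m-1}]\,|e^m|^2+f[r,z^{m-1}]\big)\,dr\Big)$$
among $y\in W^{1,p}$ with $z_*\le y\le z^{m-1}$. A minimizer exists by the direct method. Put $g^m=\frac12h[z^m,z^{m-1}]\,|e^m|^2\ge0$ and $f^m=f[z^m,z^{m-1}]$. Then, for all admissible $y$,
$$\int A(\nabla z^m)\cdot\nabla(y-z^m)+(g^m+f^m-q^m)(y-z^m)\ge0.\tag{11}$$

Test (10) with $\tau v^m$ and (11) with $y=z^{m-1}$. With $E^m=\frac12\int|v^m|^2+a^m|e^m|^2$ and $\Phi^m=\int\frac1p|\nabla z^m|^p+f(z^m)$, convexity gives
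$$
\begin{aligned}
E^m-E^{m-1}+\tfrac12\int(a^{m-1}-a^m)|e^m|^2&\le\tau\int a^{m-1}e^m\cdot\varepsilon(\dot b^m)+L^m\cdot v^m,\\
\Phi^m-\Phi^{m-1}+\tau\|q^m\|^2&\le\tfrac12\int(a^{m-1}-a^m)|e^m|^2 .
\end{aligned}\tag{12}
$$
Summing the first line gives $\max_mE^m\le c+c\max_m\sqrt{E^m}$. Hence, uniformly in $\tau$,
$$\max_m(E^m+\Phi^m)+\sum_m\tau\|q^m\|^2+\sum_m\int(a^{m-1}-a^m)|e^m|^2\le c.\tag{13}$$

*Step 2: Compactness.* A subscript $\tau$ denotes piecewise constant interpolation. By (10), (13), the Korn and Poincaré inequalities, and [Sim87], a subsequence converges to a pair $(U,z)$ with the regularity and initial values of Definition 3.1. More precisely:

- $U_\tau$, $v_\tau$ and $z_\tau$ converge weakly-star in $L^\infty(V)$, $L^\infty(L^2)$ and $L^\infty(W^{1,p})$;
- $q_\tau\rightharpoonup-z_t$ in $L^2(\Omega_T)$;
- $z_\tau$ and $z_\tau(\cdot-\tau)$ tend to $z$ in $L^1(\Omega_T)$ and a.e.

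This yields (4). Adding the two lines of (12), summing over $m$, integrating against a nonnegative function of $t$ and using lower semicontinuity yields (6).

By (11), Lemma 2.1 applies to $z^m$. Since $g^m\ge0$, it gives $\int A(\nabla z_\tau)\cdot\nabla\zeta\le\int(q_\tau+c)\zeta$ for bounded $\zeta\geq0$. Following [BM92], take $\zeta=\delta+T_\delta(z_\tau-z)$, where $T_\delta$ is truncation at $\pm\delta$. As $T_\delta(z_\tau-z)\rightharpoonup0$ in $L^p(W^{1,p})$, we find
$$\limsup_{\tau\to0}\iint_{\{|z_\tau-z|<\delta\}}\big(A(\nabla z_\tau)-A(\nabla z)\big)\cdot\nabla(z_\tau-z)\le c\delta .$$
Since $\delta$ is arbitrary and $A$ is strictly monotone, $\nabla z_\tau\to\nabla z$ in measure. Thus $A(\nabla z_\tau)\rightharpoonup A(\nabla z)$ in $L^{p'}(\Omega_T)$.

*Step 3: The damage inequality.* Fix a Lipschitz nondecreasing $\theta:\mathbb R\to[0,1]$ that vanishes at some point of $I$. For small $\tau$, bounded $0\le\zeta\in W^{1,p}$ and bounded $\psi(t)\ge0$, Lemma 2.1 gives
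$$\iint\psi\,\theta(z_\tau)\big(A(\nabla z_\tau)\cdot\nabla\zeta+(g_\tau+f_\tau-q_\tau)\zeta\big)\le0 .$$
The term containing $g_\tau$ has the form $\iint|\gamma_\tau e_\tau|^2$, with $\gamma_\tau$ bounded and a.e. convergent. It is therefore lower semicontinuous. All other terms converge.

Let $\tau\to0$ and then $\theta\uparrow\mathbf 1_{(\inf I,\infty)}$. Using a countable dense family of test functions, we obtain (7) for a.e. $t$. With the stated $\xi$ we have $W_{,z}+f'+\xi\le\mathbf 1_{\{z>\inf I\}}(W_{,z}+f')$, so (5) follows. ∎

**Remark 3.6.** If $h$ and $f$ are convex, one may replace $h[r,z^{m-1}]$ and $f[r,z^{m-1}]$ by $h'(r)$ and $f'(r)$. Then (12) holds by convexity, and the rest of the proof is unchanged.

### 3.3 The balance in one dimension

In this subsection and the next, $(u,z,\xi)$ is a weak solution and $0\le\psi\in C_c^\infty(0,T)$. A superscript $+$ denotes the time shift by $\tau$, and
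$$w=z-z^+\ge0 .$$
On $\Omega\times\operatorname{supp}\psi$ we have $w/\tau\to|z_t|$ in $L^2$ and a.e. Note also that
$$-\int_0^T\psi'\mathcal S=-\frac1p\int_0^T\psi'\|\nabla z\|_p^p+\iint\psi\,(z_t+f'(z))z_t.\tag{14}$$

**Lemma 3.7.** *Let $n$ and $p$ be arbitrary.*

*(i) If $\int_0^T\psi'(\mathcal M+\mathcal S)\le0$ for all $\psi$, then the balance holds.*

*(ii) If $\int_0^T\psi'\mathcal M=\iint\psi\,W_{,z}|z_t|$ for all $\psi$, then the balance and (8) hold.*

*Proof.* (i) The function $\mathcal M+\mathcal S$ agrees a.e. with a nondecreasing function. As $t\downarrow0$, the functions $v(t)$, $\sqrt{h(z(t))}\,e(t)$ and $\nabla z(t)$ converge weakly to their initial values, and $z(t)\to z_0$ in $L^2$. Hence $\liminf_{t\downarrow0}(\mathcal M+\mathcal S)(t)\ge(\mathcal M+\mathcal S)(0)$. This gives the reverse of (6).

(ii) We have $\xi w=0$, because $\xi\neq0$ forces $z=z^+=0$. Convexity of $|\cdot|^p$ then gives
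$$0\le\langle\varphi,w\rangle\le\tfrac1p\|\nabla z^+\|_p^p-\tfrac1p\|\nabla z\|_p^p-\int(z_t+f'(z)+W_{,z})w .$$
Multiply by $\psi/\tau$ and integrate. By (14) and Fatou's lemma,
$$0\le\limsup_{\tau\to0}\frac1\tau\int_0^T\psi\langle\varphi,w\rangle\le-\int_0^T\psi'\mathcal S-\iint\psi\,W_{,z}|z_t|=-\int_0^T\psi'(\mathcal M+\mathcal S).$$
By (i) the balance holds. The right-hand side therefore vanishes, which gives (8). ∎

**Proof of Theorem 3.3(a).** We may assume $\mathbf C=1$.

*Step 1: $z_x\in L^1(0,T;L^\infty)$.* Fix $t$, and extend $\phi=A(z_x)$ and $G=|z_t|+\sup|f'|+1$ by zero to $\mathbb R$. By (7), $\phi_x\ge-G$ in $\mathcal D'(\mathbb R)$. Thus
$$\phi(y)\ge\phi(x)-\|G\|\sqrt{y-x}\qquad\text{for a.e. }x<y.$$
If $|\phi(x)|=\lambda$, then $|\phi|\ge\lambda/2$ on an interval of length $\lambda^2/(4\|G\|^2)$. This interval lies to the right of $x$ if $\phi(x)>0$, and to the left otherwise. Since $\int|\phi|^{p'}=\|z_x\|_p^p$, we obtain
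$$\|z_x\|_\infty^{3p-2}\le c\,\|G\|^2\|z_x\|_p^p .$$
The right-hand side is integrable in time, and $3p-2>1$.

*Step 2: The mechanical balance.* Put $a=h(z)$ and $F=b_{xt}$. Reflect $a$ evenly at both endpoints. At a Dirichlet endpoint reflect $v,L$ oddly and $e,F$ evenly. At a Neumann endpoint do the opposite. On the resulting circle,
$$e_t=v_x+F,\qquad v_t=(ae)_x+L .$$
Any solution $(\bar e,\bar v)$ that is smooth in $x$, with right-hand sides $\bar F,\bar L$, satisfies
$$\frac d{dt}\int\tfrac12(\bar v^2+a\bar e^2)+\tfrac12\int|a_t|\bar e^2=\int a\bar e\bar F+\bar L\bar v.\tag{15}$$

The spatial mollifications $(e_\epsilon,v_\epsilon)$ are such solutions. By Step 1 and Lemma 2.2, their right-hand sides tend to $F$ and $L$ in $L^1(0,T;L^2)$. Apply (15) to the difference of two mollifications. This shows that $(e_\epsilon,v_\epsilon)$ is Cauchy in $C([0,T];L^2)$ and that $e_\epsilon$ is Cauchy in $L^2(|a_t|\,dx\,dt)$.

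Hence (15) holds for $(e,v)$, that is, $\mathcal M'=-\int W_{,z}|z_t|$. Lemma 3.7(ii) concludes the proof. ∎

### 3.4 The balance for the Laplacian

**Lemma 3.8.** *Every weak solution satisfies*
$$\int_0^T\psi'\mathcal M=\lim_{\tau\to0}\frac1{2\tau}\iint\psi\,\big(h(z)-h(z^+)\big)\,e\cdot e^+ .$$

*Proof.* Test (4) at times $t$ and $t+\tau$ with $U^+-U$, add, multiply by $\psi/(2\tau)$ and integrate. After integration by parts in time, the inertial term is
$$-\frac1{2\tau}\int_0^T\psi\big(\|v^+\|^2-\|v\|^2\big)-\frac1{2\tau}\iint\psi'\,(v+v^+)\cdot(U^+-U)\ \longrightarrow\ -\frac12\int_0^T\psi'\|v\|^2 .$$
In the elastic term use $\varepsilon(U^+-U)=e^+-e-\varepsilon(b^+-b)$ and
$$\big(h(z)e+h(z^+)e^+\big)\cdot(e^+-e)=2W(e^+,z^+)-2W(e,z)+\big(h(z)-h(z^+)\big)e\cdot e^+ .$$
The two $W$-terms contribute $-\iint\psi'W$ in the limit. The terms containing $b$ and $L$ converge to the work terms in $\mathcal M$. ∎

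The next lemma replaces continuity of $z$.

**Lemma 3.9.** *Let $p=2$ and $\xi\in L^2(\Omega_T)$. Then, for every $\epsilon>0$,*
$$\lim_{\tau\to0}\frac1\tau\iint_{\{w>\epsilon\}}\psi\,(W_{,z}+W_{,z}^+)\,w=0 .$$

*Proof.* Put $G=z_t+f'(z)+\xi\in L^2(\Omega_T)$ and $Z=1-z(T)\in H^1(\Omega)$.

*Step 1: Localization.* For $0\le\chi\in H^1(\Omega)$ define $y=\max\{z,1-\chi\}$ and $\omega=y-y^+$. Then $0\le\omega\le w$, with $\omega=w$ on $\{\chi\ge Z\}$. Set
$$\mathcal R(\chi)=\frac12\int_0^T|\psi'|\,\|\nabla y\|^2+\iint\psi\,|G|\,|y_t| .$$
If $\chi\to0$ in $H^1$, then the measure of $\{1-\chi<z<1\}$ tends to zero. Since $\nabla z$ and $z_t$ vanish on $\{z=1\}$, it follows that $\mathcal R(\chi)\to0$.

As $\omega=0$ on $\{z\le1-\chi\}$, we have
$$-\nabla z\cdot\nabla\omega=-\nabla y\cdot\nabla\omega=\tfrac12\big(|\nabla y^+|^2-|\nabla y|^2-|\nabla\omega|^2\big).$$
Testing (5) at time $t$ with $\omega$ therefore gives
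$$\limsup_{\tau\to0}\frac1\tau\iint\psi\Big(W_{,z}\,\omega+\tfrac12|\nabla\omega|^2\Big)\le\mathcal R(\chi).\tag{16}$$
The choice $\chi=Z$ gives $\limsup\frac1\tau\iint\psi|\nabla w|^2\le2\mathcal R(Z)$. Now test (5) at time $t+\tau$ with $\omega$, and write $\nabla z^+=\nabla z-\nabla w$. The Cauchy–Schwarz inequality yields
$$\limsup_{\tau\to0}\frac1\tau\iint\psi\,W_{,z}^+\,\omega\le\mathcal R(\chi)+2\sqrt{\mathcal R(Z)\mathcal R(\chi)} .\tag{17}$$

It thus suffices to find $\chi\geq0$ of arbitrarily small $H^1$-norm such that $\chi\ge Z$ on $\{w(t)>\epsilon\}$, for all $t\in\operatorname{supp}\psi$ and all sufficiently small $\tau$.

*Step 2: Covering the large increments.* Fix $M>0$, and let $\omega_\tau$ be the increment of $\max\{z,1-M\}$ with step $\tau$. Choose $\tilde\psi\in C_c^\infty(0,T)$ with $0\le\tilde\psi\le1$ and $\tilde\psi=1$ near $\operatorname{supp}\psi$. Define
$$\Theta_\tau(x)=\frac4{\epsilon\tau}\int_0^T\tilde\psi(t)\Big(\omega_\tau(x,t)-\frac\epsilon2\Big)_+dt .$$

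By monotonicity in time, $\int_0^{T-\tau}\omega_\tau(x,t)\,dt\le M\tau$. So $\Theta_\tau\le4M/\epsilon$, and the set of times at which $\omega_\tau(x,t)>\epsilon/2$ has measure at most $2M\tau/\epsilon$. Hence
$$\|\nabla\Theta_\tau\|^2\le\frac{32M}{\epsilon^3}\cdot\frac1\tau\iint\tilde\psi\,|\nabla\omega_\tau|^2 .$$
This is bounded, by (16) with $\chi=M$ and with $\tilde\psi$ in place of $\psi$. Also $\|\Theta_\tau\|_1\le8\epsilon^{-2}\tau\iint z_t^2$. Thus $\Theta_\tau\rightharpoonup0$ in $H^1$.

Suppose that $t\in\operatorname{supp}\psi$, $\tau'\le\tau/2$ and $\omega_{\tau'}(x,t)>\epsilon$. Then $\omega_\tau(x,\cdot)>\epsilon$ on $[t-\tau/2,t]$, so $\Theta_\tau(x)\ge1$ when $\tau$ is small. By Mazur's lemma, there is a finite convex combination $\Theta$ of such $\Theta_\tau$ with $\|\Theta\|_{H^1}\le M^{-2}$. It satisfies $\Theta\ge1$ on $\{\omega_{\tau'}(t)>\epsilon\}$ for all sufficiently small $\tau'$.

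Finally, take $\chi=M\Theta+2(Z-M/2)_+$. Where $Z>M$ we have $\chi\ge Z$. Where $Z\le M$ we have $w=\omega_{\tau'}$ for the step $\tau'$, so $w>\epsilon$ implies $\chi\ge M\ge Z$. Since $\|\chi\|_{H^1}\to0$ as $M\to\infty$, the lemma follows from (16) and (17). ∎

**Proof of Theorem 3.3(b).** Put $\Sigma_\tau=\frac1{2\tau}\iint\psi\,(W_{,z}+W_{,z}^+)\,w$. Test (5) with $w$ at times $t$ and $t+\tau$. The gradient terms combine exactly:
$$-(\nabla z+\nabla z^+)\cdot\nabla w=|\nabla z^+|^2-|\nabla z|^2 .$$
Since $\xi\in L^2$ and $\xi z_t=0$, formula (14) gives
$$\Sigma_\tau+\frac1{2\tau}\int_0^T\psi\,\langle\varphi+\varphi^+,w\rangle\ \longrightarrow\ -\int_0^T\psi'\mathcal S .\tag{18}$$
Both terms on the left are nonnegative. In particular, $\Sigma_\tau$ is bounded.

On the other hand, Young's inequality gives
$$\big(h(z)-h(z^+)\big)e\cdot e^+=\Lambda(z,z^+)\,w\sqrt{h'(z)h'(z^+)}\;e\cdot e^+\le\Lambda(z,z^+)\,(W_{,z}+W_{,z}^+)\,w .$$
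By (H), the factor $\Lambda$ is close to $1$ on $\{w\le\epsilon\}$ and bounded on $\{w>\epsilon\}$. Apply Lemmas 3.8 and 3.9, and then let $\epsilon\to0$. This gives
$$\int_0^T\psi'\mathcal M\le\liminf_{\tau\to0}\Sigma_\tau\le\limsup_{\tau\to0}\Sigma_\tau\le-\int_0^T\psi'\mathcal S .$$
Lemma 3.7(i) yields the balance. The outer terms are therefore equal, and (18) implies (8). ∎

### 3.5 Global regular solutions in the plane

We use the assumptions of Theorem 3.5 and the scheme of Remark 3.6. Replacing $y$ by $y_+$ does not increase the functional that defines $z^m$, where $f$ is extended as a polynomial. So $z^m$ is also a minimizer without the constraint $y\ge0$. Consequently,
$$\varphi^m(\zeta):=\int q^m\zeta-\nabla z^m\cdot\nabla\zeta-\big(z^m|e^m|^2+f'(z^m)\big)\zeta$$
satisfies
$$\varphi^m(\zeta)\ge0\quad(0\le\zeta\in H^1\cap L^\infty),\qquad\varphi^m(q^m)=0.\tag{19}$$

Set $z^{-1}=z^0$, $q^0=0$, $L^0=L(0)$ and $\dot b^0=b_t(0)$. The assumptions on the data provide $\alpha^0\in L^2$ such that (10) and (19) also hold for $m=0$. Define
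$$
\begin{gathered}
d^m=\varepsilon(v^m+\dot b^m),\qquad \beta^m=(z^m+z^{m-1})q^m=\frac{a^{m-1}-a^m}\tau,\qquad r^m=\frac{q^m-q^{m-1}}\tau,\\
B^m(\zeta,\zeta')=\int\nabla\zeta\cdot\nabla\zeta'+(|e^m|^2+\kappa+1)\zeta\zeta',\qquad P^m=B^m(q^m,q^m),\\
K^m=100+\tfrac12\|\alpha^m\|^2+\tfrac12\int a^m|d^m|^2+\tfrac12P^m,\qquad C^m=\int\beta^me^m\cdot d^m,\qquad H^m=K^m-C^m,\\
\mu^m=1+\|q^m\|^2+\int\beta^m|e^m|^2,\qquad G^m=\|r^m\|^2+\tfrac12\int\beta^m|d^m|^2 .
\end{gathered}
$$
For $m\ge1$ we have $\tau d^m=e^m-e^{m-1}$. The number $K^0$ does not depend on $\tau$. By (13) and the Cauchy–Schwarz inequality,
$$\sum_m\tau\mu^m\le c,\qquad|C^m|\le cK^m,\qquad|C^m|\le\sqrt{2\mu^mG^m}\quad(m\ge1).\tag{20}$$

In the next two lemmas, $100\le R\le R_*$, and $\tau$ is small depending on $R_*$. The constants $c$ and $c_0$ are independent of $R$, $R_*$ and $\tau$.

**Lemma 3.10.** *If $K^{m-1}\le R_*$, then $K^m\le c_0K^{m-1}$, where $c_0\geq1$. If $K^i\le R$ for all $i\le m$, then for $1\le j\le m$,*
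$$H^m+\frac12\sum_{i=j}^m\tau G^i\le cK^{j-1}+cR\log R\sum_{i=j}^m\tau\mu^i.\tag{21}$$

*Proof.* *Step 1: The differenced equations.* We have
$$a^{m-1}e^m-a^{m-2}e^{m-1}=\tau(a^{m-1}d^m-\beta^{m-1}e^{m-1}).$$
Subtract (10) at step $m-1$ from (10) at step $m$, and test with $\alpha^m$. Here $\tau\varepsilon(\alpha^m)=d^m-d^{m-1}-\varepsilon(\dot b^m-\dot b^{m-1})$. Using convexity and $a^{m-1}=a^m+\tau\beta^m$, we find
$$
\begin{aligned}
\tfrac12\|\alpha^m\|^2+\tfrac12\int(a^m+\tau\beta^m)|d^m|^2\le{}&\tfrac12\|\alpha^{m-1}\|^2+\tfrac12\int a^{m-1}|d^{m-1}|^2+\int\beta^{m-1}e^{m-1}\cdot(d^m-d^{m-1})\\
&+c\tau\big(\|\alpha^m\|+\|d^m\|+\sqrt{K^{m-1}}\big).
\end{aligned}\tag{22}
$$

With $S^m=z^{m-1}(e^m+e^{m-1})\cdot d^m$ we have
$$\tfrac1\tau(\varphi^m-\varphi^{m-1})(\zeta)=B^m(q^m,\zeta)+\int(r^m-S^m-q^m)\zeta .$$
By (19), this is nonpositive for $\zeta=q^m$ and for $\zeta=q^m-q^{m-1}$. Since $S^mq^m\le2\beta^m|e^m||d^m|$, the first choice gives
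$$P^m\le c\sqrt{\mu^mG^m}+\mu^m.\tag{23}$$
The second gives
$$\tau\|r^m\|^2+\tfrac12P^m\le\tfrac12B^m(q^{m-1},q^{m-1})+\int S^m(q^m-q^{m-1})+\tau\int q^mr^m.\tag{24}$$

*Step 2: One time step.* As $\|\beta^{m-1}e^{m-1}\|^2\le4P^{m-1}$, estimate (22) yields $\|\alpha^m\|^2+\|d^m\|^2\le cK^{m-1}$. By Lemma 2.3, $e^m$ and $e^{m-1}$ are bounded in $L^s$ in terms of $R_*$. Moreover, $\|e^m-e^{m-1}\|\le c\tau\sqrt{R_*}$.

By interpolation and (2), $\|\zeta(e^m-e^{m-1})\|\le\|\zeta\|_{H^1}$ for small $\tau$. Thus, as quadratic forms,
$$\tfrac13B^{m-1}\le B^m\le3B^{m-1}.\tag{25}$$
Therefore $\int S^m(q^m-q^{m-1})\le c\|d^m\|(\sqrt{P^m}+\sqrt{P^{m-1}})$, and (24) gives $P^m\le cK^{m-1}$. This proves the first claim.

*Step 3: Cancellation.* Note that $2z^{m-1}q^m=\beta^m+\tau(q^m)^2$ and $2z^{m-1}q^{m-1}=\beta^{m-1}-\tau(q^{m-1})^2$. Hence
$$
\begin{aligned}
S^mq^m&=\beta^me^m\cdot d^m+\tau(q^m)^2e^m\cdot d^m-\tau z^{m-1}q^m|d^m|^2,\\
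S^mq^{m-1}&=\beta^{m-1}e^{m-1}\cdot d^m-\tau(q^{m-1})^2e^{m-1}\cdot d^m+\tau z^{m-1}q^{m-1}|d^m|^2 .
\end{aligned}
$$
Also, $B^m(q^{m-1},q^{m-1})=P^{m-1}+\tau\int(q^{m-1})^2(e^m+e^{m-1})\cdot d^m$.

Add (22) and (24). The terms $\beta^{m-1}e^{m-1}\cdot d^m$ cancel, and the terms containing $z^{m-1}|d^m|^2$ have the favourable sign. We obtain
$$H^m-H^{m-1}+\tau G^m\le\tau\sqrt{\mu^mG^m}+c\tau\sqrt R+c\tau\|d^m\|\sum_{i,k\in\{m-1,m\}}\|(q^i)^2e^k\| .$$
By Lemma 2.3 and (25), the last term is at most $c\tau\sqrt{R\log R}\,(P^m+P^{m-1})$.

Sum from $j$ to $m$. The contribution of $P^{j-1}$ is at most $cK^{j-1}$, since $\tau\sqrt{R\log R}\le1$. For the other $P^i$, use (23) and Young's inequality. This proves (21). ∎

The energy $H^m$ does not control $K^m$ in general. It does so on short time intervals, up to an error.

**Lemma 3.11.** *Let $K^i\le R$ for all $i\le m$, where $m\geq1$, and let $0<\theta<1$. If $0\le k\le m$ and $(m-k)\tau\le\theta/\sqrt{R\log R}$, then*
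$$K^m\le2H^m+cK^k+c\,\theta^{1-2/s}R.\tag{26}$$

*Proof.* Write $q=q^m$, $z=z^m$ and $e=e^m$. Put $\hat v=v^m-v^k\in V$ and $F=\beta^m/a^{m-1}$. Then
$$\|\hat v\|\le c\theta/\sqrt{\log R},\qquad\|\hat v\|_{H^1}\le c\sqrt R .$$
Since $d^m=d^k+\varepsilon(\dot b^m-\dot b^k)+\varepsilon(\hat v)$, Young's inequality gives
$$C^m\le\tfrac12K^m+cK^k+\int Fa^{m-1}e\cdot\varepsilon(\hat v).$$
Test (10) with $F\hat v$. This is justified by truncating $\hat v$, because $e\in L^s$. It follows that
$$\Big|\int Fa^{m-1}e\cdot\varepsilon(\hat v)\Big|\le c\sqrt R\,\|q\hat v\|+c\|\nabla F\|\,\big\||\hat v|\,e\big\|.\tag{27}$$

We first bound $\nabla F$. Since $\nabla z^{m-1}=\nabla z+\tau\nabla q$ and $\tau q\le1$, we have $|\nabla F|\le c(|\nabla q|+q|\nabla z|)$. From $\varphi^m(q)=0$ and (13) we get $\|q\|^2\le c\sqrt{P^m}$. Then (2) gives $\int q^3\le c\|q\|^2\|q\|_{H^1}\le cR$. The inequality $\varphi^m(zq^2)\ge0$ yields
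$$\int q^2|\nabla z|^2\le2\int q|\nabla z||\nabla q|+\int q^3+c\|q\|^2 .$$
Hence $\|\nabla F\|\le c\sqrt R$.

Next, (2) and Lemma 2.3 give
$$\big\||\hat v|\,e\big\|\le\|\hat v\|_{2s/(s-2)}\|e\|_s\le c\|\hat v\|^{1-2/s}R^{1/s}R^{1/2-1/s}\le c\,\theta^{1-2/s}\sqrt R .$$
Finally, with $\lambda=\log R>4$, interpolation between $L^2$ and $L^4$ and (2) give
$$\|q\hat v\|\le\|q\|_\lambda\|\hat v\|_{2\lambda/(\lambda-2)}\le c\sqrt{\lambda R}\,\big(\theta/\sqrt\lambda\big)^{1-2/\lambda}R^{1/\lambda}\le c\sqrt{\theta R}.$$
As $s\le4$, the right-hand side of (27) is at most $c\theta^{1-2/s}R$. Now (26) follows from $K^m=H^m+C^m$. ∎

**Proposition 3.12.** *For small $\tau$, the quantity $\max_mK^m$ is bounded independently of $\tau$.*

*Proof.* We claim that there are $D>c_0$ and $\delta>0$, independent of $R_*$, with the following property. Let $\rho\ge K^0$ and $R=c_0D\rho\le R_*$. Suppose that $j\le m$ are the first indices with $K^j>\rho$ and $K^m>D\rho$, respectively. Then, for $\tau$ small depending on $R_*$,
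$$\sum_{i=j}^m\tau\mu^i\ge\frac\delta{\log R}.\tag{28}$$

By Lemma 3.10, $K^i\le R$ for $i\le m$. Fix $\theta$ so small that the last term in (26) is at most $R/(4c_0)=D\rho/4$. Suppose that (28) fails, with $\delta\le1/(c_0D)$. Then (21) and (20) give
$$H^i\le c\rho\quad(j\le i\le m),\qquad\sum_{i=j}^m\tau G^i\le cR,$$
with $c$ independent of $D$ and $\delta$.

Choose an integer $N$ with $\theta/2\le N\tau\sqrt{R\log R}\le\theta$. If $m-N<j$, put $k=j-1$, so that $K^k\le\rho$. Otherwise, by the Cauchy–Schwarz inequality, some $k\in\{m-N+1,\dots,m\}$ satisfies
$$\sqrt{\mu^kG^k}\le\frac1{N\tau}\Big(\frac\delta{\log R}\cdot cR\Big)^{1/2}\le\frac{c\sqrt\delta}\theta R\le\rho,$$
provided $\delta$ is small in terms of $D$ and $\theta$. In that case (20) gives $K^k=H^k+C^k\le c\rho$.

In both cases (26) yields $D\rho<K^m\le c\rho+D\rho/4$. This is a contradiction once $D$ is fixed large enough, and $\delta$ is chosen afterwards. The claim follows.

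Apply the claim with $\rho_l=D^{2l}K^0$ for $l=0,1,\dots$. Since $c_0D\rho_l<\rho_{l+1}$, the corresponding index intervals are disjoint. The series
$$\sum_{l\geq0}\frac{\delta}{\log(c_0D^{2l+1}K^0)}$$
diverges. Choose $l_*$ so that its partial sum up to $l_*$ exceeds the bound for $\sum\tau\mu^m$ in (20), and take $R_*=c_0D\rho_{l_*}$. Then $K^m\le D\rho_{l_*}$ for all $m$. ∎

**Proof of Theorem 3.5.** By Remark 3.6 and Proposition 3.12, the scheme converges along a subsequence to a weak solution satisfying (9).

*The balance.* Consider any weak solution satisfying (9). By (7) and $W_{,z}+f'\le0$ on $\{z=0\}$, we may take $\xi=0$. By Lemma 2.3, $e\in L^\infty(0,T;L^s)$, so $\varphi(t)\in(H^1)^*$.

We may now test (4) with $v$, which gives $\mathcal M'=-\int W_{,z}|z_t|$. Lemma 3.7(ii) yields the balance, and it holds for every $t$ by continuity. Finally, $\langle\varphi,z_t\rangle=-(\mathcal M+\mathcal S)'=0$ for a.e. $t$.

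*Uniqueness.* Let indices $1,2$ denote two such solutions. Put $\bar z=z_1-z_2$, $\bar e=e_1-e_2$, $\bar v=v_1-v_2$, and
$$X=\int\tfrac12|\bar v|^2+\tfrac12h(z_1)|\bar e|^2+(z_1+z_2)\bar z\,e_2\cdot\bar e+\tfrac12|\nabla\bar z|^2+\tfrac12(\kappa+|e_2|^2)\bar z^2 .$$
By complementarity,
$$\langle\varphi_1-\varphi_2,\bar z_t\rangle=-\langle\varphi_1,z_{2,t}\rangle-\langle\varphi_2,z_{1,t}\rangle\ge0 .$$
Combine this with the difference of the equations (4), tested with $\bar v$. The product rule gives
$$X'+\|\bar z_t\|^2\le\int z_1z_{2,t}|\bar e|^2+2\bar z\,z_{2,t}\,e_2\cdot\bar e+\bar z^2e_2\cdot e_{2,t}+(z_1+z_2)\bar z\,e_{2,t}\cdot\bar e.\tag{29}$$

Since $e_2$ is bounded in $L^s$, we have $\|\bar ze_2\|^2\le\epsilon\|\nabla\bar z\|^2+c_\epsilon\|\bar z\|^2$. So for large $\lambda$, the quantity $Y=X+\lambda\|\bar z\|^2$ controls $\|\bar v\|^2+\|\bar e\|^2+\|\bar z\|_{H^1}^2$. Also, $\lambda\frac d{dt}\|\bar z\|^2\le\|\bar z_t\|^2+cY$.

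On the right of (29), the first term is nonpositive. The second and third are at most $cY$, by (9) and (2). For large $k$, interpolating $\bar e$ between $L^2$ and $L^s$ bounds the last term by
$$c\|\bar z\|_k\|\bar e\|_{2k/(k-2)}\le c\sqrt k\,Y^{1-\gamma/k},\qquad\gamma=\frac s{s-2}.$$
As $Y$ is bounded, $Y'\le c\sqrt k\,Y^{1-\gamma/k}$ with $c$ independent of $k$. Since $Y(0)=0$, we get $Y(t)\le(c\gamma t/\sqrt k)^{k/\gamma}$. Letting $k\to\infty$ gives $Y\equiv0$. ∎
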